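\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-abs}{Theorem \ref{main}}
\newtheorem{thm-lit}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\eff}{\mathcal{F}}
\newcommand{\trv}{\mathbf{t}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\title{Optimal bounds for strong regularity in stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
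Malliaris and Shelah proved that a graph without large half-graphs has an equitable partition into boundedly many $\e$-excellent pieces, with no irregular pairs. We strengthen their theorem so that, on almost all pieces, the error is an arbitrary function of the number of pieces, and we determine what this costs.

\begin{theorem-abs}
Let $k\geq 2$, $0<\e\leq 1/k$ and $T=\lfloor (k-1)/\e\rfloor$. There is $m_0=m_0(k,\e)$ with the following property. Given $f:\mathbb{N}\to(0,\e]$, put $m_{i+1}=\lceil 2m_i/f(m_i)\rceil$. Then every sufficiently large set of vertices of a finite $k$-stable graph has an equitable partition into $m\leq m_T$ pieces such that:
\begin{enumerate}
\item every piece is $\e$-excellent and every pair is $\e$-uniform;
\item after setting aside fewer than $\e m$ pieces, every piece is $f(m)$-excellent and every pair is $f(m)$-uniform.
\end{enumerate}
\end{theorem-abs}

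The number $T$ of iterations is best possible for every such $k$ and $\e$. The earlier bound for partitions with functional error, due to Terry and Wolf, was of wowzer type, and Conant and Terry asked for the optimal bounds. For $f(m)=\e m^{-\alpha}$ we show that the number of pieces is polynomial, exponential or doubly exponential according as $\alpha(k-1)$ is less than, equal to or greater than $1$, and we find the leading constant of the top exponent in each case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question about stable graphs: how small can the error of a regular partition be, compared with the number of its pieces? We begin with the theorem to be improved. A graph is \emph{$k$-stable} if it has no \emph{$k$-ladder}, that is, no vertices $a_1,\dots,a_k,b_1,\dots,b_k$ with $a_i$ adjacent to $b_j$ exactly when $i\leq j$. The non-$k$-order property of \cite{MS} implies $k$-stability. Excellence and uniformity are recalled in \S\ref{s:pre}.

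\begin{thm-lit}[Malliaris and Shelah {\cite[Theorem 5.18]{MS}}]\label{ms}
Let $G$ be a finite graph with the non-$k$-order property, let $k_{**}\leq 2^{k+2}$ be its tree bound, and let $0<\e<2^{-k_{**}}$. Every sufficiently large $A\subseteq G$ has an equitable partition into at most $(3+\e)(8/\e)^{k_{**}}$ pieces, all $\e$-excellent, with all pairs $\e$-uniform.
\end{thm-lit}

Here $\ell=k_{**}-1$ is the Littlestone dimension of $G$. For a fixed error the bounds are by now well understood. Coregliano and Jeronimo \cite{CJ} showed that the optimal number of pieces in Littlestone dimension $\ell$ is $(1+o(1))\e^{-\ell-1}$. Terry \cite{Te} proved that $\ell=O(k^6)$ for $k$-stable graphs, and announced $\ell=O(k\log^2k)$.

In these results the error $\e$ is far larger than the reciprocal of the number $m$ of pieces. One cannot, for instance, sum the errors over the pairs containing a given piece. The remedy, familiar from the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, is to ask for error $f(m)$, where $f$ is prescribed in advance, outside a small exceptional set of vertices. Stable regularity lemmas of this kind were proved without bounds by Chavarria, Conant and Pillay \cite{CCP} and by Conant and Terry \cite{CT1}. Terry and Wolf \cite[Theorem 5.15]{TW} gave a quantitative version. Conant and Terry \cite{CT2} point out that its bounds are of wowzer type, and record the following as open, for graphs and also for real-valued functions.

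\begin{qst}
What are the optimal bounds in the stable regularity lemma when the error is a function of the number of pieces?
\end{qst}

We answer this for graphs, while keeping the conclusions of Theorem \ref{ms} for \emph{all} pieces, including the exceptional ones.

\begin{defn}\label{d:M}
An \emph{$(\e,\delta)$-partition} into $m$ pieces is an equitable partition in which all pieces are $\e$-excellent and fewer than $\e m$ fail to be $\delta$-excellent. For $f:\mathbb{N}\to(0,\e]$, let $M(k,\e,f)$ be the least $M$ such that every sufficiently large set of vertices of a finite $k$-stable graph has, for some $m\leq M$, an $(\e,f(m))$-partition into $m$ pieces.
\end{defn}

Theorem \ref{main} bounds $M=M(k,\e,f)$ by $\lfloor(k-1)/\e\rfloor$ iterations of $m\mapsto\lceil 2m/f(m)\rceil$. By Theorem \ref{lower} and Corollary \ref{exact}, no recursion in $m$ and $f(m)$ achieves this in fewer steps. For the exponentially small error $f(m)=\e^{m+1}$, it follows that $M$ is a tower of twos of height $(1+o(1))(k-1)/\e$. For $f(m)=\e m^{-\alpha}$ there is a phase transition. Theorem \ref{poly} shows that, with $d=k-1$ and $\e\to0$,
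\[
\begin{array}{rcll}
\log M&\sim&\dfrac{k}{1-\alpha d}\,\log\dfrac1\e&\quad\text{if }\alpha d<1,\\[3mm]
\log M&\sim&\dfrac d\e\,\log\dfrac1\e&\quad\text{if }\alpha d=1,\\[3mm]
\log\log M&\sim&\dfrac1\e\,\log\big(q\alpha(1+\alpha)^{d-q}\big)&\quad\text{if }\alpha d>1,
\end{array}
\]
where $q=\lfloor1/\alpha\rfloor+1$. Thus for $k\geq3$ the error $\e/m$ costs $2^{2^{(k-2+o(1))/\e}}$ pieces.

The idea is to analyze the graph once, for all errors simultaneously. We attach $k-1$ numbers to each vertex. They control the size of an excellent set containing that vertex, whatever the error. A typical vertex can therefore cause trouble at no more than $k-1$ scales, and some scale is troubled by few vertices.

The paper is organized as follows. Section \ref{s:pre} fixes terminology. Section \ref{s:scales} bounds a local rank by $k-1$ and constructs the numbers just mentioned. Section \ref{s:main} passes to equitable partitions and ends with the main theorem. Section \ref{s:lower} contains the lower bounds and the phase transition. It also shows that essentially as many iterations are needed if one asks only for pairs of density near $0$ or $1$. We do not treat real-valued functions, and we do not optimize the dependence of $m_0$ on $k$. The only outside results used are Ramsey's theorem, the Sauer--Shelah lemma and Hoeffding's inequality.

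\section{Preliminaries}\label{s:pre}

\begin{ntn}
We write $R$ for the edge relation and identify a graph with its vertex set. We put $\mathbb{N}=\{1,2,\dots\}$, $[h]=\{1,\dots,h\}$ and $[0]=\emptyset$. Truth values are identified with $0$ and $1$. A partition is \emph{equitable} if the sizes of its pieces differ by at most $1$. The threshold implicit in ``sufficiently large'' may depend on all numerical parameters and on $f$, but not on the graph.
\end{ntn}

\begin{defn}[\cite{MS}]
Let $0<\delta\leq\frac12$ and let $X,B\subseteq G$ be nonempty.
\begin{enumerate}
\item $B$ is \emph{$\delta$-good} if for each $a\in G$ there is a truth value $\trv(a,B)$ which agrees with $aRb$ for all but fewer than $\delta|B|$ elements $b\in B$.
\item The pair $(X,B)$, with $B$ $\delta$-good, is \emph{$\delta$-uniform} if $\trv(a,B)$ takes the same value for all but fewer than $\delta|X|$ elements $a\in X$.
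\item $X$ is \emph{$\delta$-excellent} if $(X,B)$ is $\delta$-uniform for every $\delta$-good $B$.
\end{enumerate}
\end{defn}

Singletons are good, so excellent sets are good. Hence any two $\delta$-excellent sets form a $\delta$-uniform pair, and we need only keep track of excellence.

\begin{hyp}
Until the end of \S\ref{s:main}, $k\geq2$, $d=k-1$, and $G$ is a finite $k$-stable graph.
\end{hyp}

Excellence need not be monotone in $\delta$, so we use a stronger notion which is.

\begin{defn}
Let $\eff$ be the family of sets $\{a\in G:\trv(a,B)=1\}$, where $B$ ranges over the $\frac1k$-good sets. A nonempty $X\subseteq G$ is \emph{$\delta$-pure} if $\min(|X\cap F|,|X\setminus F|)<\delta|X|$ for all $F\in\eff$.
\end{defn}

For $\delta\leq1/k$, a $\delta$-pure set is $\delta$-excellent. The next two claims use ideas from \cite[\S5]{MS}.

\begin{claim}\label{noladder}
On any $k$ vertices, each $F\in\eff$ agrees with the neighborhood of some vertex. Hence there are no $a_1,\dots,a_k\in G$ and $F_1,\dots,F_k\in\eff$ with $a_i\in F_j\iff i\leq j$.
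\end{claim}

\begin{proof}
Let $B$ define $F$. For each of the $k$ vertices $a$, fewer than $|B|/k$ elements $b\in B$ have $aRb\not\equiv\trv(a,B)$. Some $b\in B$ avoids all these exceptions.
\end{proof}

\begin{claim}\label{sample}
Fix $m$ and $\xi>0$, and let $n$ be sufficiently large. If $X$ is $\delta$-pure and $n/(2m)\leq s\leq|X|\leq n$, then a uniformly random $s$-element subset of $X$ is $(\delta+\xi)$-pure with probability greater than $1-1/m$.
\end{claim}

\begin{proof}
By Claim \ref{noladder}, $\eff$ shatters no $k$-element set. By the Sauer--Shelah lemma it has at most $(n+1)^k$ traces on $X$. For each trace, the smaller side has density less than $\delta$ in $X$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, its density in the sample is at least $\delta+\xi$ with probability at most $\exp(-2\xi^2s)$. Finally, $(n+1)^k\exp(-\xi^2n/m)\to0$.
\end{proof}

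\section{A partition at every scale}\label{s:scales}

The aim of this section is Theorem \ref{profile}. Its proof is an induction on a finite form of Shelah's local rank \cite[Chapter II]{Sh}. We use trees with large bounded branching in place of binary trees, because their height is at most $k-1$.

\begin{defn}
Two sets are \emph{separated} if some $F\in\eff$ contains one and is disjoint from the other. Fix $N\geq2$. Let $\rk_N(X)\geq0$ if $X\neq\emptyset$, and let $\rk_N(X)\geq r+1$ if $X$ has $N$ pairwise separated subsets with $\rk_N\geq r$. Put $\rk_N(\emptyset)=-1$.
\end{defn}

The rank is monotone under inclusion, and singletons have rank $0$. The next claim is closely related to \cite[Lemma 3.1]{Te}, which shows that, when a set is split by a neighborhood, one side is a union of boundedly many sets with shorter ladders. We give a direct proof of the form we need.

\begin{claim}\label{rank}
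There is $N=N(k)$ such that $\rk_N(G)\leq k-1$.
\end{claim}

\begin{proof}
Suppose that $\rk_N(G)\geq k$, with $N$ large. Unwinding the definition gives vertices $a_\nu$, for $\nu\in[N]^k$, and sets $F_{\sigma,x,y}\in\eff$, for $h\in[k]$, $\sigma\in[N]^{h-1}$ and $x<y$ in $[N]$, such that
\begin{equation}\label{e:sep}
\begin{gathered}
\text{if $\nu$ extends $\sigma x$ and $\nu'$ extends $\sigma y$,}\\
\text{then exactly one of $a_\nu,a_{\nu'}$ lies in $F_{\sigma,x,y}$.}
\end{gathered}
\end{equation}

\step{Step 1: Only order types matter.}
The tuple $(\nu,\sigma,x,y)$ has at most $2k+1$ entries. By Ramsey's theorem there is $H\subseteq[N]$ of size $k(2k+1)$ such that, for tuples from $H$, the truth of $a_\nu\in F_{\sigma,x,y}$ depends only on the length and order type of the tuple. Use the same rule to define a relation $\in$ between formal symbols $a_\nu$ and $F_{\sigma,x,y}$ with rational indices. Any $|H|$ rationals embed in $H$ preserving order, and a $k$-ladder involves at most $|H|$ indices. So this relation satisfies \eqref{e:sep} and, by Claim \ref{noladder}, has no $k$-ladder.

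\step{Step 2: Only equalities matter.}
Fix disjoint open intervals $I_1,\dots,I_k$ of $\mathbb{Q}$, and from now on require $\nu_i,\sigma_i\in I_i$ and $x,y\in I_h$. Suppose that an entry $u$ of $\nu$ and an entry $w\neq u$ of $(\sigma,x,y)$ lie in an open interval containing no other entry. Reversing their order does not change the truth value. Otherwise we could fix the other entries and let $u,w$ run through $u_1<w_1<\dots<u_k<w_k$, or the reverse, obtaining a $k$-ladder.

Thus the truth value depends only on $h$, on $\{i<h:\nu_i=\sigma_i\}$, and on whether $\nu_h$ is $x$, $y$ or neither. When $\nu$ extends $\sigma$, the values for $x$ and $y$ differ by \eqref{e:sep}, so one of them differs from the value for ``neither''. If it is the value for $x$, fix $y$ and shrink $I_h$ to its part below $y$. Otherwise fix $x$ and shrink $I_h$ to its part above $x$. Append the variable which remains free to $\sigma$. Doing this for each $h$, we obtain symbols $F_\sigma$ for $\sigma\in I_1\times\dots\times I_h$, and $\{0,1\}$-valued functions $c_h$, with
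\[
a_\nu\in F_\sigma\iff c_h(\{i\leq h:\nu_i=\sigma_i\})=1,\qquad c_h([h])\neq c_h([h-1]).
\]

\step{Step 3: Building a ladder.}
For $h\in[k]$ define a binary word $w_h$ by $w_h(i)=c_h([\min(i,h)])$, $0\leq i\leq k$. Its last change is between positions $h-1$ and $h$, so these words are distinct and nonconstant. List them, together with the zero word $u_0$, in lexicographic order as $u_0<u_1<\dots<u_k$. Write $u|i$ for the first $i$ letters of $u$. For $i\in[k]$ choose distinct elements $z(p)\in I_i$, for $p\in\{0,1\}^i$, and one further element $z_i^*\in I_i$.

Let $s,t\in[k]$. If $u_s=w_h$, put $F_s=F_\sigma$, where $\sigma=(z(u_s|1),\dots,z(u_s|h))$. Let $p$ be the longest common initial segment of $u_{t-1}$ and $u_t$, of length $e\leq k$. Put $a_t=a_\nu$, where
\[
\nu=(z(p|1),\dots,z(p|e),z^*_{e+1},\dots,z^*_k).
\]
Let $i$ be the length of the longest common initial segment of $p$ and $u_s$. Then $\nu$ and $\sigma$ agree exactly on $[\min(i,h)]$, so $a_t\in F_s$ if and only if $u_s(i)=1$.

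If $i<e$, then $i$ is the first position where $u_s$ differs from $u_{t-1}$, and also from $u_t$. If $i=e$, then all three words extend $p$, and $u_{t-1}(e)=0$, $u_t(e)=1$. In both cases, $u_s(i)=1$ implies $u_s>u_{t-1}$, and $u_s(i)=0$ implies $u_s<u_t$. Hence $a_t\in F_s\iff t\leq s$, contradicting Step 1.
\end{proof}

\begin{ntn}
Fix $N=N(k)$, write $\rk=\rk_N$, and put $K=(2\sqrt N)^{d+1}$. For $\bar\beta=(\beta_1,\dots,\beta_r)\in[1,\infty)^r$ and $\gamma\geq1$, let
\[
\Pi(\bar\beta,\gamma)=\beta_1\cdots\beta_h,\quad\text{where $h\leq r$ is maximal with }\beta_1,\dots,\beta_h\leq\gamma.
\]
The empty product is $1$. The symbols $\E$ and $\Pr$ refer to a uniformly random vertex of the set $A$ under discussion.
\end{ntn}

The point of the next theorem is that $\bar\beta$ and $\rho$ do not depend on $\gamma$.

\begin{theorem}\label{profile}
For every nonempty $A\subseteq G$ there are functions $\bar\beta:A\to[1,\infty)^d$ and $\rho:A\to[1,\infty)$ such that:
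\begin{enumerate}
\item $\E\sqrt\rho\leq K$;
\item for every $\gamma\geq1$ there is a partition of $A$ into $\frac1\gamma$-pure sets in which the piece containing any vertex $v$ has size at least
\[
\frac{|A|}{\rho(v)\,\Pi(\bar\beta(v),\gamma)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on $r$ that if $\rk(A)\leq r$, then the statement holds with $r$ in place of $d$ and $(2\sqrt N)^{r+1}$ in place of $K$. This suffices by Claim \ref{rank}.

\step{Step 1: A bounded splitting.}
Starting from $\{A\}$, split a piece whenever some $F\in\eff$ divides it into two sets of rank $r$. The resulting pieces are pairwise separated, so their number stays below $N$. For each final piece $X$ and each $F\in\eff$, one of $X\cap F$ and $X\setminus F$ has rank less than $r$. By Cauchy--Schwarz,
\begin{equation}\label{e:cs}
\sum_X\sqrt{|A||X|}\leq\sqrt N\,|A|.
\end{equation}
If $r=0$, no $F$ divides any $X$. We then use this partition for every $\gamma$ and put $\rho=|A|/|X|$ on $X$, and \eqref{e:cs} gives (1). So assume $r\geq1$.

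\step{Step 2: Defining $\bar\beta$ and $\rho$.}
Fix a piece $X$ and put $X_1=X$. While $X_i\neq\emptyset$, let $Y_i$ be a largest subset of $X_i$ of rank less than $r$, and let $X_{i+1}=X_i\setminus Y_i$. The $Y_i$ are nonempty and partition $X$. By Step 1,
\begin{equation}\label{e:greedy}
\min(|X_i\cap F|,|X_i\setminus F|)\leq|Y_i|\qquad\text{for all }F\in\eff.
\end{equation}
Let $\bar\beta',\rho'$ be given by the inductive hypothesis for $Y_i$. For $v\in Y_i$ put
\[
\bar\beta(v)=\Big(\frac{|X_i|}{|Y_i|},\ \bar\beta'(v)\Big),\qquad\rho(v)=\frac{|A|}{|X_i|}\,\rho'(v).
\]
Since $|Y_i|/\sqrt{|X_i|}\leq2\big(\sqrt{|X_i|}-\sqrt{|X_{i+1}|}\big)$, we have
\[
\sum_{v\in X}\sqrt{\rho(v)}\leq(2\sqrt N)^r\sum_i|Y_i|\sqrt{\frac{|A|}{|X_i|}}\leq2(2\sqrt N)^r\sqrt{|A||X|}.
\]
Summing over $X$ and using \eqref{e:cs} proves (1).

\step{Step 3: The partition for a given $\gamma$.}
In each $X$, let $j$ be the first index with $|X_j|/|Y_j|>\gamma$, or $j=\infty$ if there is none. If $j$ is finite, make $X_j$ a piece. It is $\frac1\gamma$-pure by \eqref{e:greedy}, and $\rho\geq|A|/|X_j|$ on it, as required. For $i<j$, partition $Y_i$ by the inductive hypothesis. For $v\in Y_i$ we have $\beta_1(v)\leq\gamma$, so the piece containing $v$ has size at least
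\[
\frac{|Y_i|}{\rho'(v)\Pi(\bar\beta'(v),\gamma)}=\frac{|A|}{\rho(v)\beta_1(v)\Pi(\bar\beta'(v),\gamma)}=\frac{|A|}{\rho(v)\Pi(\bar\beta(v),\gamma)}.\qedhere
\]
\end{proof}

\begin{cor}\label{large}
For $0<\delta\leq1$, every nonempty $A\subseteq G$ has a $\delta$-pure subset of size at least $\delta^d|A|/K^2$.
\end{cor}

\begin{proof}
Take $\gamma=1/\delta$ and the piece containing a vertex with $\rho\leq K^2$.
\end{proof}

\section{Strong regularity for stable graphs}\label{s:main}

We now make the partitions equitable. The first claim handles the case where $m$ is large compared with $\delta^{-d}$. It will also be applied to the exceptional set in the general case.

\begin{hyp}
In this section $0<\delta\leq\e\leq1/k$ and $C=4^{d+1}K^2$. The set $A\subseteq G$ has sufficiently large size $n$, and $\bar\beta,\rho$ are given by Theorem \ref{profile}.
\end{hyp}

\begin{claim}\label{base}
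If $m\geq C\e^{-1}\delta^{-d}$, then $A$ has an $(\e,\delta)$-partition into $m$ pieces.
\end{claim}

\begin{proof}
Let $s=\lfloor(1-\delta/3)n/m\rfloor$. We choose disjoint $s$-element sets $A_1',\dots,A_m'$ in turn.

If $m-i+1\geq\e m$, at least $\e n$ vertices are unused at stage $i$. By Corollary \ref{large} they contain a $\frac\delta4$-pure set of size at least $\e(\delta/4)^dn/K^2\geq n/m$. By Claim \ref{sample} we may choose $A_i'$ to be $\frac\delta2$-pure.

There are fewer than $\e m$ other stages. At each of them, at least $\delta n/3$ vertices are unused. These contain an $\frac\e4$-pure set of size at least $(\delta/3)(\e/4)^dn/K^2\geq n/m$, where we used $\delta\e^d\geq\e\delta^d$. So we may choose $A_i'$ to be $\frac\e2$-pure.

Distribute the remaining vertices to get an equitable partition with $A_i\supseteq A_i'$. For large $n$ we have $|A_i\setminus A_i'|\leq\frac\delta2|A_i|$. Hence $A_i$ is $\delta$-pure in the first case and $\e$-pure in both.
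\end{proof}

In general we cut the sets of Theorem \ref{profile} into pieces of size about $n/m$. The proportion of $A$ left over is controlled by
\[
w(m,\delta)=\E\min\Big(1,\ \frac{\rho\,\Pi(\bar\beta,2/\delta)}{m}\Big).
\]

\begin{claim}\label{waste}
If $m\geq2C\e^{-d-2}$ and $w(m,\delta)\leq\e-1/m$, then $A$ has an $(\e,\delta)$-partition into $m$ pieces.
\end{claim}

\begin{proof}
Let $s=\lfloor n/m\rfloor$, and write $n=s_1+\dots+s_m$ with $s_i\in\{s,s+1\}$. Put $e=\lceil\e m\rceil-1$. Take the partition of $A$ into $\frac\delta2$-pure sets $Z$ from Theorem \ref{profile}, and let $Z(v)$ be the set containing $v$. Then
\[
\sum_Z\min\Big(1,\frac{|Z|}{s+1}\Big)\leq\sum_{v\in A}\min\Big(\frac1{|Z(v)|},\frac mn\Big)\leq m\,w(m,\delta)\leq\e m-1.
\]
For large $n$ we have $n/(s+1)>m-1$. Since $\lfloor x\rfloor\geq x-\min(1,x)$ for $x\geq0$,
\[
\sum_Z\Big\lfloor\frac{|Z|}{s+1}\Big\rfloor>m-\e m\geq m-e-1.
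\]
So there is room for disjoint sets of sizes $s_1,\dots,s_{m-e}$, each inside some $Z$. Choose them as consecutive segments of random orderings of the sets $Z$. By Claim \ref{sample}, with positive probability all are $\delta$-pure.

Between $es$ and $e(s+1)$ vertices remain, and $e\geq C\e^{-d-1}$. Claim \ref{base}, with $\delta=\e$, partitions them equitably into $e$ sets which are $\e$-excellent. These too have size $s$ or $s+1$, and $e<\e m$.
\end{proof}

\begin{concl}\label{criterion}
Let $0<\eta<1$ and $L=K^2/\eta^3$. Define functions $y_j=L\beta_1\cdots\beta_j$ on $A$. Suppose that $m\geq\max(L,2C\e^{-d-2})$ and that, with $\gamma=2/\delta$,
\[
\sum_{j=1}^d\Pr\big(m<y_j\leq\min(\gamma m,L\gamma^j)\big)\leq\e-3\eta.
\]
Then $A$ has an $(\e,\delta)$-partition into $m$ pieces.
\end{concl}

\begin{proof}
Write $\Pi=\Pi(\bar\beta,\gamma)$. By Markov's inequality, $\Pr(\rho>K^2/\eta^2)\leq\eta$. If $\rho\leq K^2/\eta^2$ and $L\Pi\leq m$, then $\rho\Pi/m\leq\eta$. Hence $w(m,\delta)\leq2\eta+\Pr(L\Pi>m)$.

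At a vertex where $L\Pi>m$, let $j$ be least with $y_j>m$. Then $j\geq1$, as $y_0=L\leq m$, and $\beta_1,\dots,\beta_j\leq\gamma$. So $y_j\leq L\gamma^j$ and $y_j\leq\gamma y_{j-1}\leq\gamma m$. Therefore $w(m,\delta)\leq\e-\eta\leq\e-1/m$, and Claim \ref{waste} applies.
\end{proof}

It remains to choose the scale.

\begin{theorem}\label{main}
Let $k\geq 2$, $0<\e\leq 1/k$ and $T=\lfloor (k-1)/\e\rfloor$. There is $m_0=m_0(k,\e)$ with the following property. Given $f:\mathbb{N}\to(0,\e]$, put $m_{i+1}=\lceil 2m_i/f(m_i)\rceil$. Then every sufficiently large set of vertices of a finite $k$-stable graph has an equitable partition into $m\leq m_T$ pieces such that:
\begin{enumerate}
\item every piece is $\e$-excellent and every pair is $\e$-uniform;
\item after setting aside fewer than $\e m$ pieces, every piece is $f(m)$-excellent and every pair is $f(m)$-uniform.
\end{enumerate}
That is, $M(k,\e,f)\leq m_T$.
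\end{theorem}

\begin{proof}
Define $\eta>0$ by $3\eta=\e-d/(T+1)$, and take $L$ and $y_j$ from Conclusion \ref{criterion}. Let $m_0$ be any integer at least $\max(L,2C\e^{-d-2})$. The intervals $(m_i,m_{i+1}]$ are disjoint, so
\[
\sum_{i=0}^{T}\sum_{j=1}^d\Pr(m_i<y_j\leq m_{i+1})\leq d.
\]
For some $i\leq T$ the inner sum is at most $d/(T+1)=\e-3\eta$. Apply Conclusion \ref{criterion} with $m=m_i$ and $\delta=f(m_i)$, noting that $\gamma m\leq m_{i+1}$.
\end{proof}

\begin{rmk}\label{r:main}
(1) If we allow $T+1$ iterations, we may take $3\eta=\e-d/(T+2)\geq\e^2/k$. Then $m_0$ is polynomial in $1/\e$.

(2) Suppose $G$ has Littlestone dimension $\ell=k_{**}-1\geq1$, and let $k=2^{\ell+1}$. Then $G$ is $k$-stable, and $\rk_2(G)\leq\ell$ by the first sentence of Claim \ref{noladder}. So the proofs apply with $N=2$ and $d=\ell$. In particular, under the hypotheses of Theorem \ref{ms}, $\lfloor(k_{**}-1)/\e\rfloor$ iterations suffice.

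(3) The pieces not set aside are in fact $f(m)$-pure. Take $f(m)=\e/m$. Then each such piece $A_i$ has a \emph{single} subset, of size less than $\e|A_i|$, off which $\trv(\cdot,A_j)$ is constant for every $j$. In Theorem \ref{ms} the exceptional subset depends on $j$.
\end{rmk}

\section{On the sharpness of the bounds}\label{s:lower}

We keep the notation $d=k-1$ and assume $0<\e\leq1/k$. Our examples are disjoint unions of trees whose branching numbers play the role of $\bar\beta$. A single tree with constant branching is the selector graph used in \cite{CJ}. Here different levels and different trees act at different scales.

\begin{defn}\label{blocks}
A \emph{block of type} $(\beta_1,\dots,\beta_d)\in\mathbb{N}^d$ is a set divided into $\beta_1$ equal \emph{cells of depth $1$}, each divided into $\beta_2$ equal cells of depth $2$, and so on to depth $d$.

Suppose we are given finitely many types, with positive \emph{weights} of sum $W\leq1$. For large $n$ form a graph as follows. For each type, of weight $p$, take a block with $pn+O(1)$ vertices. Take also one \emph{padding cell} with $(1-W)n+O(1)$ vertices. All these sets are disjoint. For each cell add a new vertex, its \emph{selector}, adjacent exactly to the members of that cell. There are no other edges.
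\end{defn}

This graph is $k$-stable. Indeed, it is bipartite and a ladder is connected, so one side of a $k$-ladder would consist of $k$ distinct selectors with a common neighbor. But a vertex lies in at most $d$ cells.

Say that a block of weight $p$ \emph{obstructs} $(m,\delta)$ if, for some $h\in[d]$,
\[
\beta_2,\dots,\beta_h\leq\frac1{2\delta}\qquad\text{and}\qquad\beta_1\cdots\beta_h\geq4pm.
\]

\begin{claim}\label{obstruct}
Let $\delta\leq\frac12$. In any equitable partition of this graph into $m$ pieces, the number of pieces which are not $\delta$-good is at least
\[
m\sum\big(p-\delta\min(\beta_1,\,1+2W\beta_1)\big)-o(1)\qquad(n\to\infty),
\]
where the sum is over any family of blocks obstructing $(m,\delta)$.
\end{claim}

\begin{proof}
Fix an obstructing block and a $\delta$-good piece $Z$. A cell containing at least $\delta|Z|$ elements of $Z$ contains more than half of $Z$. If a cell of depth $1$ in the block did so, then by pigeonhole so would cells of depths $2,\dots,h$. But cells of depth $h$ have at most $n/(4m)+O(1)<|Z|/2$ elements. So the block contains fewer than $\delta\beta_1|Z|$ elements of $Z$, and the good pieces cover at most $\delta\beta_1n+O(1)$ of its vertices.

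For the other estimate, use the padding cell. Good pieces lying mostly inside it cover at most $\delta n+O(1)$ vertices of the block. The other good pieces have total size at most $2Wn+O(1)$, so they cover at most $2W\delta\beta_1n+O(1)$ vertices of the block. The claim follows, as each piece has size $n/m+O(1)$.
\end{proof}

\subsection{The number of iterations}

\begin{theorem}\label{lower}
Let $T=\lfloor(k-1)/\e\rfloor$, and let $f$ be nonincreasing with $f(1)\leq\e/(4k^2)$. Put
\[
g(x)=\Big\lfloor\frac1{2k}\sqrt{\e/f(x)}\Big\rfloor,\qquad n_0=1,\qquad n_{i+1}=g(n_i).
\]
Then $M(k,\e,f)\geq n_T$.
\end{theorem}

\begin{proof}
The sequence $(n_i)$ is nondecreasing, and $T>d$. Take $T$ blocks of weight $1/T$, indexed by $s\in\{0,\dots,T-1\}$. Assign to block $s$ the residues of $s,\dots,s+d-1$ modulo $T$, listed as $0\leq i_1<\dots<i_d<T$. Give it the type $\beta_j=4n_{i_j+1}$. Each residue is assigned to exactly $d$ blocks.

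Let $m<n_T$, say $n_i\leq m<n_{i+1}$, and let $\delta=f(m)$. Then $4\delta n_{i+1}^2\leq\e/k^2$. In a block with $i=i_h$ we have $\beta_h>4m$, and
\[
m\delta\beta_j\leq4\delta n_{i+1}^2\leq\e/k^2\qquad(j\leq h).
\]
So these $d$ blocks obstruct $(m,\delta)$. By Claim \ref{obstruct}, in any equitable partition into $m$ pieces, at least $dm/T-d\e/k^2-o(1)$ pieces are not $\delta$-good. Now $d\e/k^2\leq d^2/(k^2T)<1/T$, and the number of such pieces is an integer. For large $n$ it is therefore at least $dm/T\geq\e m$.
\end{proof}

\begin{cor}\label{exact}
Fix $k$ and $\e$, any $x_0\in\mathbb{N}$, and any function $H:\mathbb{N}\times(0,1)\to\mathbb{N}$. There is a nonincreasing $f$ for which the sequence $x_{i+1}=H(x_i,f(x_i))$ has $x_{T-1}<M(k,\e,f)$.
\end{cor}

\begin{proof}
Choose $f(1),f(2),\dots$ in turn, decreasing so fast that $g(1)>x_0$ and $g(x+1)>H(x,f(x))$ for all $x$. If $n_{i+1}>x_i$, then $n_{i+2}\geq g(x_i+1)>x_{i+1}$. So $n_T>x_{T-1}$ by induction.
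\end{proof}

\begin{disc}
For $f(m)=\e^{m+1}$ and small $\e$, we have $n_{i+1}\geq2^{n_i}$ and $m_{i+1}\leq2^{m_i^2}$. By Remark \ref{r:main}(1), $M$ is then a tower of twos of height $(1+o(1))(k-1)/\e$. For general $f$, Theorems \ref{main} and \ref{lower} agree on the number of iterations but not on the function iterated. The difference matters when $f$ decays polynomially, and we now resolve that case.
\end{disc}

\subsection{Polynomially small errors}

\begin{theorem}\label{poly}
Fix $k\geq2$ and $\alpha\geq0$. Let $f(m)=\e m^{-\alpha}$ and $M=M(k,\e,f)$. As $\e\to0$:
\begin{enumerate}
\item if $\alpha d<1$, then $\log M\sim\frac{k}{1-\alpha d}\log\frac1\e$;
\item if $\alpha d=1$, then $\log M\sim\frac d\e\log\frac1\e$;
\item if $\alpha d>1$, then $\log\log M\sim\frac1\e\log\Lambda$, where $\Lambda=q\alpha(1+\alpha)^{d-q}$ and $q=\lfloor1/\alpha\rfloor+1$.
\end{enumerate}
\end{theorem}

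\begin{proof}
Implied constants, and positive constants $c$, may depend on $k$, $\alpha$ and the auxiliary parameters $\xi,J,\theta$, but not on $\e$. In Steps 1--3, $\gamma=2/f(m)=2m^\alpha/\e$.

\step{Step 1: Upper bound in \emph{(1)}.}
By Claim \ref{base}, any $m\geq C\e^{-k}m^{\alpha d}$ works. So $M=O(\e^{-k/(1-\alpha d)})$.

\step{Step 2: Upper bound in \emph{(2)}.}
Let $m'=\lceil\max((2/\e)^{d^2},2C\e^{-d-2})\rceil$, and let $m$ range over $m',2m',4m',\dots$. For a fixed vertex we bound $\sum_m\min(1,\rho\Pi(\bar\beta,\gamma)/m)$, using
\[
\sum_{i\geq0}\min(1,x2^{-i/a})\leq a\log_2x+O_a(1)\qquad(x,a\geq1).
\]
If some $\beta_j$ exceeds $\gamma$, then $\Pi/m\leq\gamma^{d-1}/m\leq(m'/m)^{1/d}$. These $m$ contribute at most $d\log_2\rho+O(1)$. For the other $m$, the product $\Pi=\beta_1\cdots\beta_d$ does not depend on $m$, and $\Pi/m\leq\gamma^d/m=(2/\e)^d$. They contribute at most $\log_2\rho+d\log_2(2/\e)+O(1)$.

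By Jensen's inequality, $\E\log_2\rho\leq2\log_2K$. So $\sum_mw(m,f(m))\leq S$, where $S=d\log_2(1/\e)+O(1)$. One of the first $\lceil S/(\e-\e^2)\rceil$ values of $m$ has $w(m,f(m))\leq\e-\e^2\leq\e-1/m$. Claim \ref{waste} gives $\log_2M\leq(d+o(1))\e^{-1}\log_2(1/\e)$.

\step{Step 3: Upper bound in \emph{(3)}.}
Put $\lambda_j=\max(1,\min(j\alpha,1+\alpha))$. This equals $1$, $q\alpha$ or $1+\alpha$ according as $j<q$, $j=q$ or $j>q$, so $\lambda_1\cdots\lambda_d=\Lambda$. Fix $\xi>0$, and use Conclusion \ref{criterion} with $\eta=\e^2$. There is an integer $x_0\geq\max(L,2C\e^{-d-2})$, polynomial in $1/\e$, such that
\[
\min(\gamma m,L\gamma^j)\leq m^{\lambda_j(1+\xi)}\qquad(m\geq x_0,\ j\in[d]).
\]
Let $x_{i+1}=\lceil x_i^{1+\xi}\rceil$. A real number lies in at most $2+\log\lambda_j/\log(1+\xi)$ of the intervals $(x_i,x_i^{\lambda_j(1+\xi)}]$. By averaging, Conclusion \ref{criterion} applies to $m=x_i$ for some
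\[
i\leq\frac{2d+\log\Lambda/\log(1+\xi)}{\e-3\e^2}.
\]
Since $\log x_i\leq(1+\xi)^i(\log x_0+1/\xi)$, we get $\limsup\e\log\log M\leq\log\Lambda+2d\log(1+\xi)$. Now let $\xi\to0$.

\smallskip
For the lower bounds we use Definition \ref{blocks}. Say that a block \emph{excludes} $m$ if it obstructs $(m,f(m))$ and its term in Claim \ref{obstruct} exceeds $\e$. If each $m\leq u$ is excluded by some block, then $M>u$.

\step{Step 4: Lower bound in \emph{(1)}.}
Fix $J$ and use $J$ blocks of weight $4\e$, so that $W=4J\e$. For $u\geq1$ consider a block with all $\beta_j=\lfloor u^\alpha/(8J\e)\rfloor$. For $m\geq u$ and $\delta=f(m)$, we have $\delta\beta_j\leq1/(8J)$ and $\delta(1+2W\beta_1)\leq2\e$. So the block excludes all $m\in[u,c\e^{-k}u^{\alpha d}]$. Start at $u=1$, and begin each interval where the previous one ends. This gives
\[
\log M\geq k\big(1+\alpha d+\dots+(\alpha d)^{J-1}\big)\log(1/\e)-O(1),
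\]
and $J$ is arbitrary.

\step{Step 5: Lower bound in \emph{(2)}.}
Suppose $\theta u^\alpha\geq1$. Consider a block of weight $p=(1+2\theta)\e$ with $\beta_1=\lfloor\theta u^\alpha\rfloor$. For $m\geq u$ we have $p-f(m)\beta_1>\e$, so the block excludes $m$ as soon as it obstructs $(m,f(m))$. If $\beta_j=\lfloor u^\alpha/(2\e)\rfloor$ for $j\geq2$, it excludes all $m\in[u,c\e^{-d}u^{\alpha d}]$.

Use one such block with $\theta=u=1$, of weight $3\e$, to exclude $[1,c\e^{-d}]$. Then fix a small $\theta>0$. For small $\e$, the condition $\theta u^\alpha\geq1$ holds from this point on, and there is room for $\lfloor(1-3\e)/((1+2\theta)\e)\rfloor$ further blocks. As $\alpha d=1$, each multiplies the excluded range by $c\e^{-d}$. Hence
\[
\log M\geq\Big(\frac d{1+2\theta}-o(1)\Big)\frac1\e\log\frac1\e,
\]
and $\theta$ is arbitrary.

\step{Step 6: Lower bound in \emph{(3)}.}
Proceed as in Step 5, with the same first block, but in the further blocks put
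\[
\beta_j=\big\lfloor\max(u,\beta_1\cdots\beta_{j-1})^\alpha\big\rfloor\qquad(2\leq j\leq d).
\]
If $u\leq m\leq\beta_1\cdots\beta_d$, take the least $h\geq1$ with $\beta_1\cdots\beta_h\geq m$. Then $\beta_j\leq m^\alpha\leq1/(2f(m))$ for $2\leq j\leq h$, and $4p\leq1$. So $m$ is excluded.

By induction $\beta_1\cdots\beta_j\geq cu^{s_j}$, where $s_0=0$ and $s_j=s_{j-1}+\alpha\max(1,s_{j-1})$. Here $s_q=q\alpha$ and $s_d=\Lambda>1$. Each further block therefore extends the excluded range from $u$ to $cu^\Lambda$. The initial value of $u$ tends to infinity as $\e\to0$, so
\[
\log\log M\geq\Big(\frac{\log\Lambda}{1+2\theta}-o(1)\Big)\frac1\e.
\]
Letting $\theta\to0$ finishes the proof.
\end{proof}

\subsection{Weaker conclusions}

Finally we check that the iteration is not caused by excellence or by equitability. Call $(X,Y)$ \emph{$\delta$-homogeneous} if $|R\cap(X\times Y)|/(|X||Y|)$ is less than $\delta$ or greater than $1-\delta$. The next theorem is stated for odd $k$. For even $k\geq4$ it can be applied to $k-1$.

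\begin{theorem}
Let $k\geq3$ be odd and let $T=\lceil(k-1)/\e\rceil-1$. There is $c=c(k,\e)>0$ with the following property. Let $f$ be nonincreasing with $f(1)\leq c$, and put $n_0=1$, $n_{i+1}=\lfloor c/f(n_i)\rfloor$. Then there are arbitrarily large $k$-stable graphs $G$ such that, whenever $m<n_T$ and $Z_1,\dots,Z_m$ are disjoint nonempty sets with $(Z_i,Z_j)$ $f(m)$-homogeneous for all $i,j\in[m]$, more than $\e|G|$ vertices are uncovered.
\end{theorem}

\begin{proof}
Choose $\theta>0$ with $d/T-2k\theta>\e$. As $T\geq d$, this forces $d\theta<\frac12$. Let $D=\lceil2/\theta\rceil$ and $0<c<\theta^2/(8DT^2)$.

\step{Step 1: The graph.}
Take $T$ blocks of equal size. Assign residues as in Theorem \ref{lower}, and use the types $\beta_j=Dn_{i_j+1}$. There are no selectors and no padding. Regard the whole vertex set as the cell of depth $0$, and let $x\wedge y$ be the greatest depth of a cell containing both $x$ and $y$. Join $x$ to $y$ when $x\wedge y$ is odd. As $d$ is even, there are no loops.

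Suppose a cell of depth $j$ contains an $r$-ladder, $r\geq1$, for the relation $x\wedge y\not\equiv j\pmod2$. Related pairs have $x\wedge y>j$, and a ladder is connected. So $j<d$, and the ladder lies in one cell of depth $j+1$. There $(a_r,\dots,a_2;b_{r-1},\dots,b_1)$ is an $(r-1)$-ladder for the complementary relation. Starting from a $k$-ladder at depth $0$, we would reach a $1$-ladder at depth $d$, which is impossible. So $G$ is $k$-stable.

\step{Step 2: Locating the sets.}
Let $Z_1,\dots,Z_m$ be given and put $\delta=f(m)$. For each of these sets $Z$, start at depth $0$ and descend as long as some cell of the next depth contains more than a $1-\theta$ fraction of the part of $Z$ in the current cell. Call the final cell the \emph{home} of $Z$. At most $d\theta|Z|<|Z|/2$ elements of $Z$ lie outside its home.

Suppose $Z$ and $Z'$, possibly equal, have the same home $Q$, of depth $j<d$. At least a $\theta/4>\delta$ fraction of the pairs in $Z\times Z'$ have $x\wedge y=j$. By homogeneity, less than a $\delta$ fraction have $x\wedge y=j+1$. The sets with home $Q$ have total size at most $2|Q|$. So their union contains at most $4\delta|Q|^2$ ordered pairs with $x\wedge y=j+1$.

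\step{Step 3: Counting.}
Let $n_i\leq m<n_{i+1}$, and let $B$ be one of the $d$ blocks with $i=i_h$ for some $h$. Let $Q$ be a cell of depth $j<h$ meeting $B$, and put $Q'=Q\cap B$, so that $|Q|\leq T|Q'|$. Let $S$ be the part of $Q'$ covered by sets with home $Q$. If $|S|\geq\theta|Q'|$, then by Cauchy--Schwarz the number of pairs in $S\times S$ with $x\wedge y=j+1$ is at least
\[
\frac{|S|^2}{\beta_{j+1}}-\frac{|S||Q'|}{D\beta_{j+1}}\geq\frac{\theta^2|Q'|^2}{2\beta_{j+1}}\geq\frac{\theta^2\delta|Q'|^2}{2Dc}>4\delta|Q|^2.
\]
This contradicts Step 2, so $|S|<\theta|Q'|$.

Now count the covered vertices of $B$ which lie in the home of their set. Homes of depth less than $h$ account for at most $d\theta|B|$ of them. Deeper homes account for at most $m|B|/\beta_h\leq\theta|B|$. In the whole graph, at most $d\theta|G|$ covered vertices lie outside the home of their set. Summing over the $d$ blocks, at least $(d/T-2k\theta)|G|>\e|G|$ vertices are uncovered.
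\end{proof}

\end{document}
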